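\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}

\title{\Large\bfseries\sffamily Flat solutions of some non-Lipschitz autonomous
semilinear equations are unstable in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of a paper by D\'{\i}az, Hern\'andez and Il'yasov asserts that flat
ground states of $-\Delta u+|u|^{\alpha-1}u=\lambda|u|^{\beta-1}u$,
$0<\alpha<\beta\le1$, are linearly unstable on one side of a critical curve of
exponents, and that on the other side they exist and are stable when isolated. We give
a short proof of the first assertion, valid for all flat solutions, all exponents and
all dimensions. We show that the second assertion is false: every nonnegative flat
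solution is Lyapunov unstable, and for $\beta<1$ no ground state is flat.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded domain of class $C^1$. For $\lambda>0$
and $0<\alpha<\beta\le1$ put
\[
f(s)=\lambda|s|^{\beta-1}s-|s|^{\alpha-1}s,\qquad F(s)=\int_0^sf(r)\,dr .
\]
This paper is about the parabolic problem
\begin{equation}\label{PP}
\left\{\begin{array}{ll}
v_t-\Delta v=f(v)&\text{in }(0,+\infty)\times\Omega,\\
v=0&\text{on }(0,+\infty)\times\partial\Omega,\\
v(0,\cdot)=v_0&\text{in }\Omega,
\end{array}\right.
\end{equation}
and its equilibria, the solutions of
\begin{equation}\label{SP}
-\Delta u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Weak solutions of \eqref{SP} are the critical points in $H^1_0(\Omega)$ of
\[
E_\lambda(u)=\frac12\int_\Omega|\nabla u|^2\,dx-\int_\Omega F(u)\,dx ,
\]
and a \emph{ground state} is one of least energy among the nonzero ones. Because $f$ is
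not Lipschitz at $0$, Hopf's boundary lemma can fail. A nonzero solution
$u\in C^1(\overline\Omega)$ is called \emph{flat} if
\begin{equation}\label{flat}
\frac{\partial u}{\partial\nu}=0\quad\text{on }\partial\Omega .
\end{equation}
We allow flat solutions to change sign and to have compact support in $\Omega$. Radial
ones were constructed by Kaper and Kwong \cite{KK}, and symmetry results are in
\cite{KKL,SZ}. Il'yasov and Egorov \cite{IE} proposed a variational approach. The
question of stability was taken up by D\'{\i}az, Hern\'andez and Il'yasov \cite{DHI}.

We use the notions of stability of \cite{DHI}. Write $\|u\|_1=\|\nabla u\|_{L^2}$, and
let $v(t;v_0)$ be the solution of \eqref{PP}. As in \cite{DHI}, initial data are
nonnegative. An equilibrium $u\ge0$ is \emph{$H^1_0$-stable} if
$\sup_{t>0}\|v(t;v_0)-u\|_1\to0$ as $\|v_0-u\|_1\to0$. It is \emph{$H^1_0$-unstable} if,
for some $\varepsilon>0$, there are data $v_0$ arbitrarily close to $u$ in
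$H^1_0(\Omega)$ such that $\|v(t;v_0)-u\|_1>\varepsilon$ for all large $t$.

To linearize, note that $f'(s)=\lambda\beta|s|^{\beta-1}-\alpha|s|^{\alpha-1}$ tends to
$-\infty$ as $s\to0$ and is bounded outside each neighbourhood of $0$. So there is $M>0$
such that
\begin{equation}\label{M}
f'(s)\le M\ \text{ for }s\ne0,\qquad f(a)-f(b)\le M(a-b)\ \text{ for }a\ge b .
\end{equation}
With the conventions $f'(0)=-\infty$ and $0\cdot\infty=0$, the form
\[
Q(\psi)=\int_\Omega\big(|\nabla\psi|^2-f'(u)\psi^2\big)\,dx\in(-\infty,+\infty]
\]
is therefore defined for all $\psi\in H^1_0(\Omega)$. A nonzero solution $u$ is
\emph{linearly unstable} if
\[
\mu_1(u):=\inf\{Q(\psi):\ \psi\in H^1_0(\Omega),\ \|\psi\|_{L^2}=1\}<0 .
\]
By \eqref{M}, Rellich's theorem and Fatou's lemma, the infimum is attained. It is the
first eigenvalue of $-\Delta-f'(u)$.

In \cite{DHI} the exponents are divided according to the sign of
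\[
\theta=2(1+\alpha)(1+\beta)-N(1-\alpha)(1-\beta)
\]
into $\mathcal E_u(N)=\{\theta>0\}$, $\mathcal E_s(N)=\{\theta<0\}$ and the critical
curve $\{\theta=0\}$. The set $\mathcal E_s(N)$ is nonempty exactly when $N\ge3$, and
$\beta<1$ on it. Hypothesis \textbf{(U)} of \cite{DHI} requires the ground state to be
isolated in $H^1_0(\Omega)$ among nonnegative solutions. The main result of that paper,
\cite[Theorem~3]{DHI}, makes three assertions.
\begin{description}
\item[(I)] If $N=1,2$, flat ground states are linearly unstable.
\item[(II)] The same is true under \textbf{(U)} if $N\ge3$ and
$(\alpha,\beta)\in\mathcal E_u(N)$.
\item[(III)] If $N\ge3$, $(\alpha,\beta)\in\mathcal E_s(N)$ and $\Omega$ is strictly
star-shaped, then (1) a nonnegative flat ground state exists for some $\lambda>0$, and
(2) under \textbf{(U)} it is $H^1_0$-stable.
\end{description}

This theorem cannot be proved in full, because \emph{assertion {\rm(III)} is false}. We
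prove (I) and (II) in a stronger form, and we disprove (III). Both follow from our first
result.

\begin{theo}\label{T1}
Let $N\ge1$, $0<\alpha<\beta\le1$ and $\lambda>0$. Every flat solution of \eqref{SP} is
linearly unstable.
\end{theo}

This contains (I) and (II). It needs neither \textbf{(U)}, nor minimality of the energy,
nor a condition on $\theta$. The instability persists for the nonlinear flow.

\begin{theo}\label{T2}
Let $N\ge1$, $0<\alpha<\beta\le1$ and $\lambda>0$. Every nonnegative flat solution of
\eqref{SP} is $H^1_0$-unstable.
\end{theo}

For $\beta<1$ we can say more.

\begin{theo}\label{T3}
Let $N\ge1$, $0<\alpha<\beta<1$ and $\lambda>0$. No ground state of \eqref{SP} is flat.
\end{theo}

So (III)(1) fails for every domain and every pair of exponents that it covers. The same
goes for the existence of a flat or compactly supported ground state claimed in
\cite[Theorem~1.2]{DHI2}. By Theorem~\ref{T2}, one cannot rescue (III) by giving up
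minimality of the energy. What has to be given up is flatness, and then \textbf{(U)} is
not needed either, as the following variant of \cite[Theorem~1]{DHI} shows.

\begin{theo}\label{T4}
Let $N\ge1$ and $0<\alpha<\beta<1$. For all sufficiently large $\lambda$, with at most
countably many exceptions, \eqref{SP} has exactly one nonnegative ground state, and it is
$H^1_0$-stable.
\end{theo}

The proof of (I) and (II) in \cite{DHI} takes $u$ itself as a test function. It finds
the sign of $Q(u)$ from Pohozaev's identity and the fibering method, and it treats the
singular potential $f'(u)$ by two-sided boundary estimates for $u$, Hardy's inequality
and the Krein--Rutman theorem. None of these tools is needed here. A flat solution solves
the equation in all of $\R^N$, so $\partial u/\partial x_1$ is a sign-changing solution
of the linearized equation, and this forces $\mu_1(u)<0$.

For $C^1$ nonlinearities this mechanism is classical. Derivatives of the solution are the
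test functions of Casten and Holland \cite{CH} and of Matano \cite{Ma} for the Neumann
problem in convex domains. The closest results known to us are those of Cabr\'e and
Capella \cite{CC} and of Sourdis \cite{So}, on the instability of $H^1$ solutions and of
decaying solutions in $\R^N$; see also Derrick \cite{De}. What we add is that, after a
truncation of $\partial u/\partial x_1$, the one-sided bound \eqref{M} can replace the
smoothness of $f$ at $0$. Theorems~\ref{T2} and~\ref{T3} then follow by the standard
method of subsolutions (see \cite{Sa,Ma}). Theorem~\ref{T4} uses two standard devices,
concavity of the least energy in a parameter and comparison of minimizers through their
maximum and minimum.

\section{Parabolic problem. Comparison of solutions}

Here we collect the facts about \eqref{PP} used in Theorems~\ref{T2} and~\ref{T4}. By
\eqref{M}, the functional $\Phi=E_\lambda+\frac M2\|\cdot\|_{L^2}^2$, set equal to
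$+\infty$ outside $H^1_0(\Omega)$, is convex and lower semicontinuous on $L^2(\Omega)$.
Problem \eqref{PP} reads $v_t+\partial\Phi(v)\ni Mv$. The theory of Lipschitz
perturbations of subdifferentials \cite[Theorem~3.6 and Proposition~3.12]{Br} gives, for
each $v_0\in H^1_0(\Omega)$, a unique solution in the class
\begin{equation}\label{class}
H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;H^1_0(\Omega))\quad\text{for all }T>0,
\end{equation}
and this solution satisfies
\begin{equation}\label{energy}
E_\lambda(v(t;v_0))\le E_\lambda(v_0)\quad\text{for all }t\ge0 .
\end{equation}
The weak solutions of \cite{DHI} with data in $H^1_0(\Omega)$ lie in the class
\eqref{class}, since they solve the heat equation with a right-hand side in $L^2$.

\begin{lemma}\label{comp}
Let $z$ belong to the class \eqref{class} and satisfy $z_t-\Delta z\le f(z)$ weakly. If
$z(0)\le v_0$, then $z(t)\le v(t;v_0)$ for all $t\ge0$.
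\end{lemma}

\begin{proof}
Subtract the equation for $v$ and test with $(z-v)^+$. By \eqref{M},
$\frac{d}{dt}\|(z-v)^+\|_{L^2}^2\le2M\|(z-v)^+\|_{L^2}^2$. Gronwall's inequality gives
$(z-v)^+=0$.
\end{proof}

\section{Linearized instability}

This section contains the proof of Theorem~\ref{T1}, and hence of (I) and (II).

Let $u$ be a flat solution, extended by zero outside $\Omega$. Since $u$ and $\nabla u$
vanish on $\partial\Omega$, we have $u\in C^1(\R^N)$, and $-\Delta u=f(u)$ weakly in
$\R^N$ by Green's formula. As $f(u)$ is H\"older continuous, $u\in C^2(\R^N)$. (If
\eqref{flat} is imposed only as a weak Neumann condition, interior regularity in $\R^N$
leads to the same conclusion.) Put
\[
G=\{u\ne0\}\cup\{\nabla u\ne0\},\qquad V=f'(u),\qquad w=\frac{\partial u}{\partial x_1}.
\]
The set $G$ is open and contained in $\Omega$, and $G=\{u>0\}$ if $u\ge0$. Let $X$ be the
space of Lipschitz functions with compact support in $G$.

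We have $V\in L^1_{\rm loc}(G)$ and $\nabla(f(u))=V\nabla u$ weakly in $G$. This is clear
near a point where $u\ne0$. Near a point where $\nabla u\neq0$ it holds because $u$ can
be taken as one of the coordinates of a $C^2$ chart and $f\in W^{1,1}_{\rm loc}(\R)$.
So $Q$ is finite on $X$, and differentiating the equation gives
\begin{equation}\label{lin}
Q(w,\zeta):=\int_G(\nabla w\cdot\nabla\zeta-Vw\zeta)\,dx=0
\end{equation}
for all $\zeta\in C_c^\infty(G)$, and by mollification for all $\zeta\in X$.
Theorem~\ref{T1} is contained in the following lemma.

\begin{lemma}\label{key}
There is $\psi\in X$ with $Q(\psi)<0$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ let $w_\varepsilon=(w-\varepsilon)^+$. Then $w_\varepsilon\in X$,
because $\{w\ge\varepsilon\}$ is a compact subset of $G$. Taking $\zeta=w_\varepsilon$ in
\eqref{lin} and using $V\le M$, we get
\[
Q(w_\varepsilon)=\int_GV(w-w_\varepsilon)w_\varepsilon\,dx
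=\varepsilon\int_GVw_\varepsilon\,dx\le\varepsilon M\|w\|_{L^1}.
\]
Suppose that $Q\ge0$ on $X$. By the Cauchy--Schwarz inequality,
\[
Q(w_\varepsilon,\zeta)^2\le\varepsilon M\|w\|_{L^1}\,Q(\zeta)
\qquad\text{for all }\zeta\in X .
\]
As $\varepsilon\to0$, $w_\varepsilon\to w^+$ uniformly and in $H^1$. Hence
$Q(w^+,\zeta)=0$, that is, $-\Delta w^+=Vw^+$ in $G$.

Replacing $u$ by $-u$ if necessary, we may assume that $u$ attains a positive maximum at
some point $x_0$. Let $\omega$ be the component of $\{u>0\}$ that contains $x_0$. In
$\omega$ the potential $V$ is locally Lipschitz, so $w^+$ is a classical nonnegative
solution of $-\Delta w^+=Vw^+$ there. It vanishes at $x_0$. By the strong maximum
principle (\cite[Theorem~3.5]{GT}, applied locally to $\Delta-V^-$), it vanishes
throughout $\omega$. Thus $\partial u/\partial x_1\le0$ in $\omega$, and
$u(x_0-te_1)\ge u(x_0)>0$ up to the first $t>0$ for which $x_0-te_1\in\partial\omega$.
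This is impossible, since $u=0$ on $\partial\omega$.
\end{proof}

\section{Lyapunov instability of flat solutions}

We now turn Lemma~\ref{key} into a family of subsolutions lying just above $u$, and
deduce Theorem~\ref{T2}.

\begin{lemma}\label{sub}
Let $u\ge0$ be a flat solution. There exist $\kappa,s_0>0$ and a nonzero function
$\varphi\ge0$ in $H^1_0(\Omega)\cap L^\infty(\Omega)$ such that, weakly in $\Omega$,
\begin{equation}\label{strict}
-\Delta(u+s\varphi)-f(u+s\varphi)\le-\kappa s\varphi\qquad\text{for }0\le s\le s_0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi$ from Lemma~\ref{key} and a smooth open set $D$ with
$\operatorname{supp}\psi\subset D\Subset\{u>0\}$. Then $V\in C^2(\overline D)$, and the
lowest Dirichlet eigenvalue of $-\Delta-V$ in $D$ is negative. Call it $-2\kappa$. Let
$\varphi\in C^2(\overline D)$ be a nonnegative eigenfunction, and extend it by zero. Since
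$\partial\varphi/\partial\nu\le0$ on $\partial D$, Green's formula gives
\[
-\Delta\varphi\le(V-2\kappa)\varphi\quad\text{weakly in }\Omega .
\]
On $\overline D$ the function $u$ has a positive minimum, and $f'$ is uniformly
continuous on compact subsets of $(0,+\infty)$. So there is $s_0>0$ such that
\[
f(u+s\varphi)\ge f(u)+(V-\kappa)s\varphi\qquad\text{for }0\le s\le s_0 .
\]
These two inequalities and $-\Delta u=f(u)$ give \eqref{strict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $0<\delta<s_0$ and $s(t)=\min\{\delta e^{\kappa t},s_0\}$. Then $s'\le\kappa s$, so by
\eqref{strict} the function $z=u+s(t)\varphi$ satisfies $z_t-\Delta z\le f(z)$.
Lemma~\ref{comp} yields
\[
v(t;u+\delta\varphi)-u\ \ge\ \min\{\delta e^{\kappa t},s_0\}\,\varphi
\qquad\text{for all }t\ge0 .
\]
By Poincar\'e's inequality,
$\|v(t;u+\delta\varphi)-u\|_1\ge c(\Omega)s_0\|\varphi\|_{L^2}>0$ for all large $t$. This
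bound does not depend on $\delta$, while $u+\delta\varphi\to u$ in $H^1_0(\Omega)$ as
$\delta\to0$.
\end{proof}

\section{Non-existence of flat ground states in case $\beta<1$}

To disprove (III)(1) we minimize the energy above a subsolution.

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that $u$ is a flat ground state, and put $h=|u|$. Letting $\varepsilon\to0$ in
$\Delta\sqrt{u^2+\varepsilon^2}\ge u\Delta u/\sqrt{u^2+\varepsilon^2}$, we obtain Kato's
inequality $\Delta|u|\ge\operatorname{sign}(u)\Delta u$. Since $f$ is odd, it reads
\begin{equation}\label{kato}
-\Delta h\le f(h)\quad\text{weakly in }\Omega .
\end{equation}
Define $g(x,s)=f(\max\{s,h(x)\})$ and, for $y\in H^1_0(\Omega)$,
\[
J(y)=\frac12\int_\Omega|\nabla y|^2\,dx
-\int_\Omega\Big(F(h(x))+\int_{h(x)}^{y(x)}g(x,s)\,ds\Big)dx .
\]
Then $J(y)=E_\lambda(y)$ whenever $y\ge h$. The function $g$ is continuous and
$|g(x,s)|\le C(1+|s|^\beta)$ with $\beta<1$. Hence $J$ is of class $C^1$, coercive and
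weakly lower semicontinuous, and it attains its minimum.

Any minimizer $U$ solves $-\Delta U=g(x,U)$. Subtract this from \eqref{kato} and test
with $(h-U)^+$. Since $g(x,U)=f(h)$ where $U<h$, we get $\|(h-U)^+\|_1^2\le0$. So
$U\ge h$. It follows that every minimizer $U$ of $J$ is a nonzero solution of \eqref{SP}
with $E_\lambda(U)=\min J$.

Because $u$ is a ground state,
\[
J(h)=E_\lambda(h)=E_\lambda(u)\le E_\lambda(U)=\min J .
\]
Thus $h$ is itself a minimizer, and so it solves \eqref{SP}. In particular
$h\in C^1(\Omega)$, and $h$ is flat because $|\nabla h|=|\nabla u|$. Apply
Lemma~\ref{sub} to $h$ and test \eqref{strict} with $\varphi$. This gives
\[
\frac{d}{ds}J(h+s\varphi)=\frac{d}{ds}E_\lambda(h+s\varphi)
\le-\kappa s\|\varphi\|_{L^2}^2<0\qquad\text{for }0<s<s_0,
\]
which contradicts the minimality of $h$.
\end{proof}

\begin{rem}
Assertion (III)(1) is not proved in \cite{DHI}, but quoted from \cite{IE}. In Section~5
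of the arXiv version of \cite{IE}, one considers the set $Z$ of those $\lambda$ for which
some minimizer on the Nehari manifold has negative Pohozaev functional. Flatness at
$\lambda=\inf Z$ is deduced from the openness of $Z$. The lemma invoked for openness says
that minimizers converge to minimizers along subsequences as $\lambda$ varies. Without
uniqueness of the minimizer, this does not imply that $Z$ is open. The existence of flat
solutions for large $\lambda$ is not in question, since it follows from \cite{KK} by
scaling.
\end{rem}

\begin{rem}
Derrick's scaling \cite{De} gives an independent check in the setting of (III). Let $u$
be flat, $N\ge3$, and $\Omega$ star-shaped about the origin. Then
$u(\cdot/\sigma)\in H^1_0(\Omega)$ for $0<\sigma\le1$, and by Pohozaev's identity
\[
E_\lambda(u(\cdot/\sigma))
=\Big(\frac{\sigma^{N-2}}{2}-\frac{N-2}{2N}\,\sigma^N\Big)\|u\|_1^2 .
\]
This is strictly increasing on $(0,1]$. So $u$ is not a local minimizer of $E_\lambda$,
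whereas the stability argument of \cite[Section~6]{DHI} rests on local minimality.
\end{rem}

\section{Existence of stable ground states in case $\beta<1$}

It remains to prove the part of (III) that survives.

\begin{proof}[Proof of Theorem~\ref{T4}]
Since $\beta<1$, the functional $E_\lambda$ is coercive and attains its minimum
$m(\lambda)$ on $H^1_0(\Omega)$. For large $\lambda$ we have $m(\lambda)<0$, and the
ground states are then exactly the minimizers. If $u$ is a minimizer, so is $|u|$.

As an infimum of affine functions, $m$ is concave, hence differentiable outside a
countable set. Fix a large $\lambda$ at which $m'(\lambda)$ exists. For any minimizer $u$
of $E_\lambda$, the function $\tau\mapsto E_\tau(u)-m(\tau)$ is nonnegative and vanishes
at $\tau=\lambda$. Therefore
\begin{equation}\label{B}
\int_\Omega|u|^{\beta+1}\,dx=-(\beta+1)\,m'(\lambda).
\end{equation}
Let $u_1,u_2\ge0$ be minimizers. The energies of $\max\{u_1,u_2\}$ and $\min\{u_1,u_2\}$
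add up to $2m(\lambda)$, so both are minimizers and both satisfy \eqref{B}. Being
nonnegative and ordered, they coincide. So there is exactly one nonnegative minimizer
$u$.

Every nonnegative minimizing sequence $(y_n)$ converges to $u$ in $H^1_0(\Omega)$.
Indeed, it is bounded and its weak limit points are nonnegative minimizers, so
$y_n\rightharpoonup u$. Then $\int_\Omega F(y_n)\,dx\to\int_\Omega F(u)\,dx$, and hence
$\|y_n\|_1\to\|u\|_1$.

Now let $0\le v_{0,n}\to u$ in $H^1_0(\Omega)$, and let $t_n>0$ be arbitrary. The
functions $v(t_n;v_{0,n})$ are nonnegative by Lemma~\ref{comp}, and they form a
minimizing sequence by \eqref{energy}. So they converge to $u$, which proves stability.
\end{proof}

\section*{Appendix. An explicit flat solution with exponents in $\mathcal E_s(N)$}

The following example can be checked by hand. Let
\[
\alpha=\tfrac13,\qquad\beta=\tfrac23,\qquad\lambda=1+\tfrac N4,\qquad
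\Omega=\{|x|^2<24\},\qquad\rho=1-\tfrac{|x|^2}{24}.
\]
Here $\theta=\frac29(20-N)$, so $(\alpha,\beta)\in\mathcal E_s(N)$ exactly when $N>20$.
From $|\nabla\rho|^2=(1-\rho)/6$ and $\Delta\rho=-N/12$ we get
\[
\Delta(\rho^3)=\rho-\lambda\rho^2,\qquad\Delta(\rho^2)=\tfrac13-\tfrac{N+2}{6}\rho .
\]
The first identity says that $u=\rho^3$ is a flat solution. Since
$f'(u)=\frac23\lambda\rho^{-1}-\frac13\rho^{-2}$, the second gives
$(-\Delta-f'(u))\rho^2=-\rho/3$. Using also
$\int_\Omega\rho^5\,dx=\frac{10}{N+10}\int_\Omega\rho^4\,dx$, we find
\[
Q(u)=\frac{N-20}{6(N+10)}\int_\Omega\rho^4\,dx,\qquad
Q(\rho^2)=-\frac13\int_\Omega\rho^3\,dx<0 .
\]
So the second variation in the direction $u$ changes sign on the critical curve, in
agreement with the computation in \cite[Section~3]{DHI}. In the direction $\rho^2$ it is
negative for every $N$.

\end{document}
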